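\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\law}{\mathcal{L}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\BFTC}{\mbox{\normalfont\scshape bftc}}

\begin{document}

\begin{center}
{\bf BACK-AND-FORTH TAIL CHAINS VIA DUAL KERNELS}
\end{center}
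\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
A theorem of Segers describes the past and the future of a stationary, heavy-tailed Markov chain around a large observation: in the limit they are conditionally independent Markov chains with adjoint transition laws. We give a short proof under the original hypotheses. The adjoint relation says that the two limit kernels are dual with respect to a power-law measure. The limiting probability of a rectangle is an iterated integral of the forward kernel, and duality turns its first few factors into backward kernels. No time-change formula, compactness argument or truncation of the past is needed.
\end{quote}

% =====================================================================
\section{Introduction}
\label{S:intro}

Let a real-valued Markov chain be generated by
\begin{equation}
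\label{E:MC}
  X_t = \Psi(X_{t-1}, \eps_t), \qquad t = 1, 2, \ldots
\end{equation}
The innovations $\eps_t$ take values in a measurable space $\mathbb{S}$ and form an i.i.d.\ sequence independent of $X_0$, and $\Psi : \RR \times \mathbb{S} \to \RR$ is measurable. Throughout, the chain is stationary and its time axis is extended to $\ZZ$.

Our subject is the limit law of $(X_{-s}, \ldots, X_t)/|X_0|$ given $|X_0| > x$, when $X_0$ has regularly varying tails and $\Psi$ is asymptotically linear in its first argument. The random walk description of the future goes back to Smith~\cite{Smith92} and Perfekt~\cite{Perfekt94}. The joint limit of past and future, with switches between the two tails allowed, is the back-and-forth tail chain of Segers~\cite[Theorem~5.2]{Segers07}. We give a simpler proof of that theorem, restated below as Theorem~\ref{T:main}.

The two earlier proofs that we know of both pass through the time-change formula, which describes how the self-normalized limit process reacts to a shift of the time origin. In \cite{Segers07}, the formula is verified for the candidate limit by two inductions, with case distinctions according to sign. The chain is then compared with the candidate by truncating at $|X_{-s}| > \delta x$ and letting first $x \to \infty$ and then $\delta \downarrow 0$. Janssen and Segers~\cite{JS14}, who treat chains in $\RR^d$, take both the formula and the existence of a two-sided limit from Basrak and Segers~\cite{BS09}, where existence rests on vague compactness. They then show that this limit is a back-and-forth tail chain. The formula can also be derived from the shift invariance of the tail measure \cite{DHS18, PS18}, but for the present theorem that measure must first be constructed, and the backward chain must still be identified. The limit theorem for Markov trees in \cite[section~2]{Segers20} assumes that all kernels pointing away from the conditioning variable converge. Here that would be an extra hypothesis on the reversed chain, and it can fail (Example~\ref{Ex:reverse}).

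The present argument differs in two respects. First, we divide by $x$ instead of $|X_0|$ and read the adjoint relation as a duality $\int f \, Kg \rmd\nu = \int g \, K^* f \rmd\nu$ between two kernels. Second, we test convergence on rectangles only. The limits are then products of operators, and the passage from the forward chain to the two-sided one is the single line \eqref{E:move}. That line delivers at once the existence of the limit, the Markov property of its past, and the conditional independence of past and future.

Several ingredients are borrowed. Time reversal by duality with respect to a subinvariant measure is classical \cite{Hunt60, Nelson58}; see \cite{DDK17} for its use with self-similar processes. The benefit of postponing self-normalization is familiar from the theory of tail measures \cite{PS18}, and forward limits of nonnegative chains are expressed through kernels by Resnick and Zeber~\cite{RZ13}. The derivation of the bound \eqref{E:moment}, the formula \eqref{E:mustar} and the reduction in Step~2 of the proof of Theorem~\ref{T:main} follow \cite{Segers07}. All of this is proved below; only textbook facts on measures and weak convergence are quoted.

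Section~\ref{S:forward} contains the hypotheses and the forward limit, section~\ref{S:dual} the duality, and section~\ref{S:main} the theorem. The example in section~\ref{S:example} shows why time is reversed only after passing to the limit.

As for notation, $\law$ stands for law, $\dto$ for weak convergence and $\1$ for an indicator. We write $a \wedge b = \min(a,b)$, $(a)_+^\alpha = \{\max(a,0)\}^\alpha$, $\sign 0 = 0$ and $V(x) = \Pr(|X_0| > x)$.

% =====================================================================
\section{Forward tail kernel}
\label{S:forward}

We work under Conditions~2.1 and~2.2 of \cite{Segers07}, which are as follows.

\begin{condition}
\label{C:RV}
For some $0 < \alpha < \infty$ and $0 \le p \le 1$, as $x \to \infty$,
\[
  \frac{V(xy)}{V(x)} \to y^{-\alpha} \quad (y > 0),
  \qquad
  \frac{\Pr(X_0 > x)}{V(x)} \to p .
\]
\end{condition}

Put $p(1) = p$ and $p(-1) = 1-p$. Call a sign $\sigma \in \{-1,1\}$ \emph{heavy} if $p(\sigma) > 0$ and \emph{light} otherwise.

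\begin{condition}
\label{C:phi}
For all $v$ in a measurable set of full $\law(\eps_1)$-measure and every heavy sign $\sigma$, there is a finite limit
\begin{equation}
\label{E:phi}
  \phi(v,\sigma) = \lim_{y \to \sigma\infty} \Psi(y,v)/y .
\end{equation}
If $\phi(\eps_1,\sigma)$ has an atom at zero for some heavy $\sigma$, it is required in addition that, for all $v$ in a measurable set of full measure,
\begin{equation}
\label{E:growth}
  \sup_{|y| \le x} |\Psi(y,v)| = O(x), \qquad x \to \infty .
\end{equation}
\end{condition}

Set $\phi(v,\sigma) = 0$ wherever \eqref{E:phi} does not define it, in particular for $\sigma = 0$. Let $M_0$ be independent of $\eps_1$ with $\Pr(M_0 = \sigma) = p(\sigma)$, and put
\begin{equation}
\label{E:mu}
  M_1 = M_0 \, \phi(\eps_1, M_0), \qquad \mu = \law(M_0, M_1).
\end{equation}
The \emph{kernel of $\mu$} is the Markov kernel $K$ on $\RR$ given by
\begin{equation}
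\label{E:K}
  Kf(z) =
  \begin{cases}
    \E[ f(|z| M_1) \mid M_0 = \sign z ] & \text{if $z \ne 0$ and $\sign z$ is heavy,} \\
    f(0) & \text{otherwise.}
  \end{cases}
\end{equation}
Equivalently, $Kf(z) = \E[f(z \, \phi(\eps_1, \sign z))]$. Let $\nu$ be the measure on $\RR$ with $\nu(\{0\}) = 0$ and $\nu(\{z : \sigma z > y\}) = p(\sigma) y^{-\alpha}$ for $y > 0$ and $\sigma = \pm 1$. For Borel functions $f, g \ge 0$,
\begin{equation}
\label{E:polar}
  \int f \, Kg \rmd\nu
  = \int_0^\infty \E[ f(rM_0) \, g(rM_1) ] \, \alpha r^{-\alpha-1} \rmd r .
\end{equation}
For indicators of half-lines, the right-hand side is evaluated by means of
\begin{equation}
\label{E:min}
  \int_0^\infty \1(rc > 1, \, rd > 1) \, \alpha r^{-\alpha-1} \rmd r
  = (c)_+^\alpha \wedge (d)_+^\alpha , \qquad c, d \in \RR .
\end{equation}

Let $\F$ be the class of functions $f : \RR \to \{0,1\}$ with finitely many discontinuities, none of them at the origin. If $f \in \F$, then $1 - f \in \F$, and one of the two vanishes on a neighbourhood of the origin.

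\begin{proposition}
\label{P:forward}
Assume Conditions~\ref{C:RV} and~\ref{C:phi}. If $n \ge 0$, $f_0, \ldots, f_n \in \F$ and $f_0(0) = 0$, then
\begin{equation}
\label{E:forward}
  \lim_{x \to \infty} \frac{1}{V(x)} \, \E \prod_{j=0}^n f_j(X_j/x)
  = \int f_0 \, K( f_1 \, K( f_2 \cdots K f_n )) \rmd\nu .
\end{equation}
Furthermore,
\begin{equation}
\label{E:moment}
  \E[ (\sigma M_1)_+^\alpha ] \le p(\sigma), \qquad \sigma = \pm 1 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\delta > 0$ such that $f_0 = 0$ on $[-\delta,\delta]$, and let $x \to \infty$ along an arbitrary sequence. By Condition~\ref{C:RV}, $\law(X_0/x \mid |X_0| > \delta x)$ converges weakly to the restriction of $\delta^\alpha \nu$ to $\{|z| > \delta\}$. The quantile transform \cite[Theorem~25.6]{Bill95} provides variables $Z_0^x$ and $Z_0$ with these respective laws such that $Z_0^x \to Z_0$ almost surely. Take them independent of the innovations and put
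\[
  Z_j^x = \Psi(x Z_{j-1}^x, \eps_j)/x, \qquad
  Z_j = Z_{j-1} \, \phi(\eps_j, \sign Z_{j-1}), \qquad j \ge 1 .
\]
Then $(Z_j^x)_{j \ge 0}$ is distributed as $(X_j/x)_{j \ge 0}$ given $|X_0| > \delta x$, and $(Z_j)_{j \ge 0}$ is a Markov chain with kernel $K$.
\smallskip

\emph{Step 1: \eqref{E:forward} holds provided that, almost surely, none of $Z_0, \ldots, Z_{n-1}$ has a light sign.}
Let $1 \le j \le n$ and suppose that $Z_{j-1}^x \to Z_{j-1}$ almost surely. On $\{Z_{j-1} \ne 0\}$, \eqref{E:phi} gives $Z_j^x \to Z_j$ almost surely. If $\{Z_{j-1} = 0\}$ has positive probability, then zero can be reached from a heavy sign, so \eqref{E:growth} is in force. Hence $|\Psi(y,\eps_j)| \le C(1 + |y|)$ for all $y$, with $C$ random and almost surely finite, and on that event $|Z_j^x| \le C(1/x + |Z_{j-1}^x|) \to 0 = Z_j$. By induction, $Z_j^x \to Z_j$ almost surely for all $j \le n$.

The variable $|Z_0|$ has a density and is independent of $Z_j/|Z_0|$. Thus $Z_j$ has no atoms outside the origin, and $f_j$ is almost surely continuous at $Z_j$. By bounded convergence,
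\[
  \frac{1}{V(x)} \, \E \prod_{j=0}^n f_j(X_j/x)
  = \frac{V(\delta x)}{V(x)} \, \E \prod_{j=0}^n f_j(Z_j^x)
  \to \delta^{-\alpha} \, \E \prod_{j=0}^n f_j(Z_j),
\]
which is the right-hand side of \eqref{E:forward}.
\smallskip

\emph{Step 2: the bound \eqref{E:moment} and the proviso.}
Since $Z_0$ has a heavy sign, \eqref{E:forward} is already established for $n \le 1$. Apply it to $\1(|z| > \eta)$ and $\1(\sigma z > 1)$, with $\eta > 0$. By \eqref{E:polar}, \eqref{E:min} and $\law(X_1) = \law(X_0)$,
\[
  \E[ \eta^{-\alpha} \wedge (\sigma M_1)_+^\alpha ]
  = \lim_{x \to \infty} \frac{\Pr(|X_0| > \eta x, \, \sigma X_1 > x)}{V(x)}
  \le p(\sigma).
\]
Monotone convergence yields \eqref{E:moment}. In particular, $\Pr(\sigma M_1 > 0) = 0$ if $\sigma$ is light. So $K$ never leads to a light sign, and the proviso holds for every $n$.
\end{proof}

% =====================================================================
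\section{Adjoint distributions and dual kernels}
\label{S:dual}

Following \cite{Segers07}, let $\M_{p,\alpha}$ consist of the laws of pairs $(I,M)$ in $\{-1,1\} \times \RR$ such that $\Pr(I = \sigma) = p(\sigma)$ and $\E[(\sigma M)_+^\alpha] \le p(\sigma)$ for $\sigma = \pm 1$. By \eqref{E:moment}, the law $\mu$ in \eqref{E:mu} belongs to this class. A member $\mu^* = \law(M_0^*, M_1^*)$ of $\M_{p,\alpha}$ is \emph{adjoint} to $\mu$ if
\begin{equation}
\label{E:adjoint}
  \E[ (a M_0)_+^\alpha \wedge (b M_1)_+^\alpha ]
  = \E[ (a M_1^*)_+^\alpha \wedge (b M_0^*)_+^\alpha ],
  \qquad a, b \in \RR .
\end{equation}
Its kernel $K^*$ is defined by \eqref{E:K} with $(M_0^*, M_1^*)$ in place of $(M_0, M_1)$.

\begin{proposition}
\label{P:dual}
The law $\mu$ has an adjoint. The kernel $K^*$ of any adjoint satisfies
\begin{equation}
\label{E:dual}
  \int f \, Kg \rmd\nu = \int g \, K^* f \rmd\nu
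\end{equation}
for all Borel functions $f, g \ge 0$ with $f(0) = g(0) = 0$.
\end{proposition}

\begin{proof}
Define $\mu^*$ by
\begin{equation}
\label{E:mustar}
\begin{split}
  \int h \rmd\mu^*
  = {} & \E\bigl[ h(\sign M_1, M_0/|M_1|) \, |M_1|^\alpha ; \, M_1 \ne 0 \bigr] \\
  & + \sum_{\sigma = \pm 1} \bigl\{ p(\sigma) - \E[(\sigma M_1)_+^\alpha] \bigr\} \, h(\sigma, 0).
\end{split}
\end{equation}
By \eqref{E:moment} this is a nonnegative measure, and it gives mass $p(\sigma)$ to $\{\sigma\} \times \RR$. For $h(i,m) = (\sigma m)_+^\alpha$ the integral is $\Pr(M_0 = \sigma, M_1 \ne 0) \le p(\sigma)$, so $\mu^* \in \M_{p,\alpha}$. The choice $h(i,m) = (am)_+^\alpha \wedge (bi)_+^\alpha$ gives \eqref{E:adjoint}.

Now let $\mu^*$ be any adjoint. By \eqref{E:polar} and its analogue for $K^*$, the two sides of \eqref{E:dual} are the integrals of $f(u) g(w)$ with respect to the measures
\[
  \int_0^\infty \Pr[ (rM_0, rM_1) \in \cdot \,] \, \alpha r^{-\alpha-1} \rmd r ,
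  \qquad
  \int_0^\infty \Pr[ (rM_1^*, rM_0^*) \in \cdot \,] \, \alpha r^{-\alpha-1} \rmd r
\]
on $(\RR \setminus \{0\})^2$. By \eqref{E:min} and \eqref{E:adjoint}, these measures give the same finite mass to every quadrant $\{(u,w) : au > 1, \, bw > 1\}$. The quadrants form a $\pi$-system that generates the Borel sets of $(\RR \setminus \{0\})^2$, and countably many of them cover that space. Hence the two measures coincide \cite[Theorem~10.3]{Bill95}.
\end{proof}

% =====================================================================
\section{The two-sided limit of a stationary chain}
\label{S:main}

Fix an adjoint $\mu^*$ of $\mu$. In terms of kernels, Definition~4.1 of \cite{Segers07} takes the following form.

\begin{definition}
\label{D:BFTC}
A process $\{M_t : t \in \ZZ\}$ is a back-and-forth tail chain $\BFTC(\alpha,\mu)$ if $\Pr(M_0 = \sigma) = p(\sigma)$ for $\sigma = \pm 1$ and if, given $M_0$, the sequences $(M_t)_{t \ge 0}$ and $(M_{-t})_{t \ge 0}$ are independent Markov chains with kernels $K$ and $K^*$, respectively.
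\end{definition}

For such a process, $\law(M_0, M_1) = \mu$ and $\law(M_0, M_{-1}) = \mu^*$.

\begin{theorem}[Segers {\cite[Theorem~5.2]{Segers07}}]
\label{T:main}
Suppose that the stationary chain \eqref{E:MC} satisfies Conditions~\ref{C:RV} and~\ref{C:phi}. Let $\{M_t : t \in \ZZ\}$ be a $\BFTC(\alpha,\mu)$ with $\mu$ as in \eqref{E:mu}, and let $Y$ be independent of it, with $\Pr(Y > y) = y^{-\alpha}$ for $y \ge 1$. Then for all integers $s, t \ge 0$, as $x \to \infty$,
\begin{equation}
\label{E:main}
  \law \biggl( \frac{|X_0|}{x}, \frac{X_{-s}}{|X_0|}, \ldots, \frac{X_t}{|X_0|}
  \,\bigg|\, |X_0| > x \biggr)
  \dto \law(Y, M_{-s}, \ldots, M_t).
\end{equation}
\end{theorem}

\begin{proof}
Put $Z_j = Y M_j$. The law of $Z_0$ is the restriction of $\nu$ to $\{|z| > 1\}$. Both kernels commute with multiplication of the state by a positive constant. So, given $Z_0$, the sequences $(Z_j)_{j \ge 0}$ and $(Z_{-j})_{j \ge 0}$ are again independent Markov chains with kernels $K$ and $K^*$. We claim that
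\begin{equation}
\label{E:claim}
  \lim_{x \to \infty} \frac{1}{V(x)} \, \E \prod_{j=-s}^t f_j(X_j/x)
  = \E \prod_{j=-s}^t f_j(Z_j)
\end{equation}
whenever $f_{-s}, \ldots, f_t \in \F$ and $f_0 = 0$ on $[-1,1]$.

The claim implies the theorem. Indeed, for non-zero $c_{-s}, \ldots, c_t$, take $f_0(z) = \1(z \le c_0, |z| > 1)$ and $f_j(z) = \1(z \le c_j)$ for $j \ne 0$. Then \eqref{E:claim} says that the distribution function of $(X_{-s}, \ldots, X_t)/x$ given $|X_0| > x$ converges to that of $(Z_{-s}, \ldots, Z_t)$ on a dense set. Hence the laws converge weakly, and \eqref{E:main} follows on applying the map $\boldsymbol{z} \mapsto (|z_0|, \boldsymbol{z}/|z_0|)$, which is continuous where $z_0 \ne 0$.
\smallskip

\emph{Step 1: $f_{-s}(0) = 0$.}
Define functions with values in $[0,1]$ by
\begin{align*}
  g_t &= f_t, & g_j &= f_j \, K g_{j+1} && (-s \le j < t), \\
  h_{-s} &= 1, & h_{j+1} &= K^*(h_j f_j) && (-s \le j < 0).
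\end{align*}
By stationarity and Proposition~\ref{P:forward}, the limit in \eqref{E:claim} exists and equals $\int h_{-s} \, g_{-s} \rmd\nu$. Conditioning on $Z_0$ shows that the right-hand side of \eqref{E:claim} equals $\int h_0 \, g_0 \rmd\nu$. Let $-s \le j < 0$. Since zero is absorbing for both kernels and $f_{-s}(0) = f_0(0) = 0$,
\[
  (h_j f_j)(0) = f_{-s}(0) \cdots f_j(0) = 0, \qquad
  g_{j+1}(0) = f_{j+1}(0) \cdots f_t(0) = 0 .
\]
Therefore \eqref{E:dual} applies and gives
\begin{equation}
\label{E:move}
  \int h_j \, g_j \rmd\nu
  = \int (h_j f_j) \, K g_{j+1} \rmd\nu
  = \int h_{j+1} \, g_{j+1} \rmd\nu .
\end{equation}
Taking $j = -s, \ldots, -1$ proves \eqref{E:claim}.
\smallskip

\emph{Step 2: general $f_{-s}$.}
Use induction on $s$. The case $s = 0$ falls under Step~1. If $s \ge 1$ and $f_{-s}(0) = 1$, substitute $f_{-s} = 1 - (1 - f_{-s})$ on both sides of \eqref{E:claim}. The first term is covered by the induction hypothesis and the second by Step~1.
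\end{proof}

The proof works for any adjoint $\mu^*$ and identifies it as the weak limit of $\law(X_0/|X_0|, X_{-1}/|X_0| \mid |X_0| > x)$. So $\mu$ has only one adjoint, and the notation $\BFTC(\alpha,\mu)$ is unambiguous.

% =====================================================================
\section{An example}
\label{S:example}

The reversed process $\{X_{-t}\}$ is itself a Markov chain, so one might hope to obtain the backward limit by applying Proposition~\ref{P:forward} to it. The hypotheses of the theorem do not allow this.

\begin{example}
\label{Ex:reverse}
Let $\eps_t = (J_t, W_t)$, where $J_t$ is uniform on $\{0,1\}$ and $W_t$ is an independent positive integer with $\Pr(W_t \ge k) = 1/k$ for $k = 1, 2, \ldots$ With $\mathrm{e}$ the base of the natural logarithm, put
\[
  X_t = J_t X_{t-1}/\mathrm{e} + (1 - J_t) W_t .
\]
The law of $\mathrm{e}^{-N} W_1$ is stationary, where $N$ is independent of $W_1$ and $\Pr(N = n) = 2^{-n-1}$ for $n \ge 0$. By dominated convergence, $x V(x) \to \sum_{n \ge 0} 2^{-n-1} \mathrm{e}^{-n}$. Conditions~\ref{C:RV} and~\ref{C:phi} thus hold with $\alpha = p = 1$ and $M_1 = J_1/\mathrm{e}$.

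The positive integer powers of $\mathrm{e}$ being irrational, $X_1$ is an integer exactly when $J_1 = 0$. Let $k$ be a positive integer. Given $X_1 = k$, the variable $X_0$ has the stationary law, so $X_0/X_1 \to 0$ in probability as $k \to \infty$. Given $X_1 = k/\mathrm{e}$, however, $X_0/X_1 = \mathrm{e}$. Both conditioning events have positive probability. Hence no version of $\law(X_0/X_1 \mid X_1 = y)$ converges as $y \to \infty$, and the reversed chain has no representation satisfying \eqref{E:phi}.

Theorem~\ref{T:main} applies nonetheless. By \eqref{E:mustar}, the backward tail chain is a multiplicative random walk whose factors equal $\mathrm{e}$ with probability $1/(2\mathrm{e})$ and zero otherwise.
\end{example}

% =====================================================================
\end{document}
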